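\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,esint}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ds}{\,\mathrm{d}s}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Layered integrands with measurable growth]{Lipschitz regularity for layered integrands with measurable growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study local minimizers of
\[
 \int_\Omega \varphi(\psi(x),|Du|)\dx ,
\]
where $\psi\in C^3(\Omega)$ has no critical points and the uniformly elliptic Young function $\varphi(s,\cdot)$ is only measurable in $s$. Its growth may jump from one level set of $\psi$ to the next, and no gap condition is imposed. We prove that local minimizers are locally Lipschitz continuous and that their tangential gradient and normal flux are continuous. This includes the transmission problem between a $p$-Laplacian and a $q$-Laplacian. As an application, we extend the gradient bound of Li and Vogelius to power-law composites.
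\end{abstract}
\maketitle

\section{Introduction and results}
By a classical theorem of Chipot, Kinderlehrer and Vergara-Caffarelli \cite{CKV}, weak solutions to
\[
 \Div\big(a(x_n)Du\big)=0
\]
are locally Lipschitz continuous even if the uniformly elliptic coefficient is only measurable. Li and Vogelius \cite{LV} and Li and Nirenberg \cite{LN} used the regularity of such laminates to bound the gradient in linear composites independently of the distances between the inclusions, see also \cite{Dong}. Nonlinear laminates were treated by Byun and Kim \cite{BK} for quadratic growth, by Kim \cite{Kim} for $p$-growth and by Byun and Lee \cite{BL} for Orlicz growth. In these works all layers have the same growth.

Much less is known if the growth changes between the layers. The simplest example is the transmission problem
\begin{equation}\label{eq:transmission}
 \int_{\Omega\cap\{x_n<0\}}|Du|^p\dx+\int_{\Omega\cap\{x_n>0\}}|Du|^q\dx ,\qquad p\ne q .
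\end{equation}
Acerbi and Fusco \cite{AF} proved that its local minimizers are H\"older continuous. To our knowledge, their Lipschitz continuity has remained open. The gradient theory for nonstandard growth does not apply, since it requires some regularity of the integrand in every space direction. For instance, it covers $|Du|^{p(x)}$ with a H\"older continuous exponent \cite{CM}, and $|Du|^p+a(x)|Du|^q$ with $a\in C^{0,\alpha}$ and $q/p\le1+\alpha/n$ \cite{BCM}. We refer to \cite{HO,EMMP} for more general results and to \cite{Zhikov,ELM,BDS} for counterexamples.

For parabolic equations, Sch\"atzler and Siltakoski \cite{SS} showed, extending \cite{BDMS}, that the growth may depend on time in an arbitrary way. Under the bounded slope condition they obtained Lipschitz solutions to $\partial_tu=\Div D_\xi f(t,Du)$ with $f$ merely integrable in $t$. Their idea is to compare $u$ only with its translates in the variables on which $f$ does not depend. Different values of $t$ are then never compared, so that the resulting bound survives the removal of a regularization.

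Here we carry this idea over to elliptic problems, in which the rough variable is one of the space variables. This raises a new difficulty: the derivative in the rough direction has to be bounded as well, and no translation provides it. For an open set $\Omega\subset\R^n$, $n\ge2$, we consider
\begin{equation}\label{eq:functional}
 \int_\Omega\varphi(\psi(x),|Du|)\dx,\qquad
 \varphi(s,t)=\int_0^t\kappa(s,\tau)\,\tau\,\mathrm{d}\tau .
\end{equation}
We assume that $\kappa\colon\R\times(0,\infty)\to(0,\infty)$ is a Borel function of class $C^2$ in the second variable and that, for some $1<p\le q<\infty$ and $\Lambda\ge1$,
\begin{equation}\label{eq:kappa}
 \left\{
 \begin{array}{l}
 \Lambda^{-1}\le\kappa(s,1)\le\Lambda,\\[3pt]
 (p-2)\kappa\le t\,\partial_t\kappa\le(q-2)\kappa,\\[3pt]
 t^2|\partial_t^2\kappa|\le\Lambda\kappa .
 \end{array}\right.
\end{equation}
There is no relation between $p$, $q$ and $n$. Admissible examples are $\varphi(s,t)=t^{P(s)}$ with any measurable $P\colon\R\to[p,q]$, which includes \eqref{eq:transmission}, and $\varphi(s,t)=t^p+a(s)t^q$ with any bounded measurable $a\ge0$.

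\begin{definition}
A function $u\in W^{1,1}_{\rm loc}(\Omega)$ is a \emph{local minimizer} of $\int F(x,Du)\dx$ if $F(\cdot,Du)\in L^1_{\rm loc}(\Omega)$ and
\[
 \int_{\operatorname{spt}\phi}F(x,Du)\dx\le\int_{\operatorname{spt}\phi}F(x,Du+D\phi)\dx
\]
for every $\phi\in W^{1,1}(\Omega)$ with compact support.
\end{definition}

Our main result reads as follows.

\begin{theorem}\label{thm:lip}
Assume \eqref{eq:kappa} and let $\psi\in C^3(\Omega)$ with $D\psi\ne0$ in $\Omega$. Then every local minimizer of \eqref{eq:functional} is locally Lipschitz continuous.
\end{theorem}

One-dimensional minimizers show that $Du$ is in general discontinuous. Moreover, the condition $D\psi\neq0$ cannot be dropped. Indeed, Zhikov's checkerboard \cite{Zhikov}, which has discontinuous minimizers, is of the form \eqref{eq:functional} with $\psi(x)=x_1x_2$. The next theorem identifies the parts of the gradient that are continuous.

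\begin{theorem}\label{thm:cont}
In the situation of Theorem \ref{thm:lip}, let $\nu=D\psi/|D\psi|$. Then the tangential gradient $Du-(Du\cdot\nu)\nu$ and the normal flux $\kappa(\psi,|Du|)\,Du\cdot\nu$ have continuous representatives.
\end{theorem}

In particular, local minimizers of \eqref{eq:transmission} are of class $C^1$ up to the interface from either side, and the same holds for every interface of class $C^3$. If all phases have the same exponent, then the interfaces may even touch.

\begin{theorem}\label{thm:composite}
Let $1<p<\infty$, $\gamma>0$, and let $a\colon B_2\to[\Lambda^{-1},\Lambda]$ be measurable. Suppose that for every $x_o\in B_1$ there are a unit vector $\nu$ and a Borel function $\bar a\colon\R\to[\Lambda^{-1},\Lambda]$ with
\begin{equation}\label{eq:LV}
 \fint_{B_r(x_o)}|a(x)-\bar a(x\cdot\nu)|\dx\le\Lambda r^\gamma\quad\text{for }0<r\le1 .
\end{equation}
Then every weak solution $u\in W^{1,p}(B_2)$ to $\Div(a|Du|^{p-2}Du)=0$ satisfies
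\[
 \|Du\|_{L^\infty(B_1)}\le C(n,p,\Lambda,\gamma)\,\|Du\|_{L^p(B_2)} .
\]
\end{theorem}

Condition \eqref{eq:LV} holds if $a$ is H\"older continuous in each of finitely many disjoint $C^{1,\alpha}$-inclusions and in their complement, with constants independent of the distances between the inclusions. This was observed in \cite{LV,LN}. One takes $\nu$ normal to the nearest interface and lets $\bar a$ be the restriction of $a$ to the line $x_o+\R\nu$. Since interfaces do not cross, all those that meet $B_r(x_o)$ have slope $O(r^{\alpha/(1+\alpha)})$ there. For $p\ne2$, the best previous result known to us in this setting is that $Du$ is locally integrable to every finite power \cite{Kim}.

We prove Theorem \ref{thm:lip} first for regularized integrands and flat layers. Translations along the layers give an equation for the tangential derivatives. Together with an integration by parts against $u$, which we take from \cite{Choe,BFZ}, it bounds them by an arbitrarily small power of the maximal flux $\Sigma$. As in \cite{CKV,Dong,Kim}, we then use the normal flux as an unknown in place of $\partial_nu$.

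At this point the ellipticity constants of different layers differ by a power of $\Sigma$, and the H\"older exponent from De Giorgi's theorem is too small to be of use. Instead, we exploit that smoothness along the layers alone gives a weighted energy decay of order $r^{n-1}$, independently of the contrast. Since $n-1>n-2$, the flux stabilizes after $O(\log\Sigma)$ dyadic scales, and on each of these its relative change is at most a negative power of $\Sigma$. The outcome is a Harnack inequality for the distance of the flux from its maximum, which is the main new ingredient. Theorem \ref{thm:cont} follows by combining it with an alternative of DiBenedetto \cite{DiB}, and Theorem \ref{thm:composite} by a perturbation argument as in \cite{Manfredi}.

Sections \ref{sec:prelim} and \ref{sec:properties} contain preliminaries and basic properties of local minimizers. For regular integrands, we prove the Harnack inequality in Section \ref{sec:harnack} and the gradient bound in Section \ref{sec:regular}. The three theorems are proved in Sections \ref{sec:general}, \ref{sec:cont} and \ref{sec:composite}.

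\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
We write $x=(x',x_n)$, $D'=(\partial_1,\dots,\partial_{n-1})$ and $Q_r(y)=B_r'(y')\times(y_n-r,y_n+r)$, where $B'_r(y')$ is a ball in $\R^{n-1}$. Centers are omitted when they are clear. Unless stated otherwise, $c,C>0$ depend only on the \emph{data} $n,p,q,\Lambda$, and $X\simeq Y$ means $cY\le X\le CY$. After enlarging the interval $[p,q]$, we assume $p\le2\le q$ until the end of Section \ref{sec:cont}.

For the standard estimates of De Giorgi, Moser, Meyers and Campanato we refer to \cite{Giusti}. We use two elementary facts from there.
\begin{itemize}
\item If $Y_{j+1}\le Cb^jY_j^{1+\alpha}$ with $\alpha>0$ and $Y_0$ is small in terms of $C,b,\alpha$, then $Y_j\to0$ \cite[Lemma 7.1]{Giusti}.
\item If $S\ge0$ is bounded and $S(r)\le\theta S(r')+K(r'-r)^{-\beta}$ for $r_0\le r<r'\le r_1$, where $\theta<1$, then $S(r_0)\le C(\theta,\beta)K(r_1-r_0)^{-\beta}$ \cite[Lemma 6.1]{Giusti}.
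\end{itemize}

\subsection{Flattening the layers}\label{sec:flat}
Fix a point of $\Omega$. After a shift in $s$ we may assume that $\psi$ vanishes there. Let $\Phi(\cdot,0)$ be a local parametrization of $\{\psi=0\}$, and extend it by solving $\partial_n\Phi=(D\psi/|D\psi|^2)\circ\Phi$. Then $\Phi$ is a local $C^2$-diffeomorphism with $\psi(\Phi(x))=x_n$. Hence $\partial_k\Phi\perp\partial_n\Phi$ for $k<n$, and $u\circ\Phi$ is a local minimizer for the integrand
\begin{equation}\label{eq:F}
 F(x,\xi)=J(x)\,\varphi(x_n,|\xi|_x),\qquad|\xi|_x^2=g(x)\xi\cdot\xi ,
\end{equation}
where $J=|\det D\Phi|$ and $g=(D\Phi^TD\Phi)^{-1}$. After enlarging $\Lambda$, the function $J$ and the symmetric matrix $g$ are $\Lambda$-Lipschitz and satisfy
\begin{equation}\label{eq:g}
 \Lambda^{-1}\le J\le\Lambda,\qquad\Lambda^{-1}I\le g\le\Lambda I,\qquad g_{kn}=0\ \text{ for }k<n .
\end{equation}
From now on we consider local minimizers for integrands \eqref{eq:F} with these properties, and we put
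\[
 A=D_\xi F=J\kappa(x_n,|\xi|_x)\,g\xi,\qquad\sigma=A(x,Du),\qquad V=(D'u,\sigma_n).
\]
Under the change of variables, $\sigma_n$ is $J|D\psi|$ times the normal flux. Thus it suffices to show that $Du$ is locally bounded and that $V$ is continuous. Note that $-u$ is a local minimizer together with $u$.

\subsection{Structure of the integrand}
By \eqref{eq:kappa}, for $0<t\le t'$ we have
\begin{equation}\label{eq:power}
 (t'/t)^{p-2}\le\frac{\kappa(s,t')}{\kappa(s,t)}\le(t'/t)^{q-2},\qquad\varphi(s,t)\simeq\kappa(s,t)t^2 .
\end{equation}
Direct computation gives, for $\xi\ne0$ and with $\kappa=\kappa(x_n,|\xi|)$,
\begin{gather}
 D_\xi A\simeq\kappa I,\qquad A\cdot\xi\simeq\kappa|\xi|^2,\qquad|A'|\le C\kappa|\xi'|,\qquad|A_n|\simeq\kappa|\xi_n|,\label{eq:A1}\\
 |D_{x'}A|\le C\kappa|\xi|,\qquad|D_{x'}D_\xi A|+|\xi||D_\xi^2A|\le C\kappa .\label{eq:A2}
\end{gather}
The bounds for $A'=(A_1,\dots,A_{n-1})$ and $A_n$ use that $g_{kn}=0$. Integrating the first bound in \eqref{eq:A1} along a segment, we find
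\begin{equation}\label{eq:mono}
 |A(x,\xi)-A(x,\zeta)|\ge c\,\kappa(x_n,|\xi|+|\zeta|)\,|\xi-\zeta| .
\end{equation}
Moreover, $F(x,\cdot)$ is strictly convex and $A_n$ is strictly increasing in $\xi_n$.

\subsection{Regular integrands}\label{sec:reg}
We call $F$ \emph{regular} if $\kappa$ lies between two positive constants and $\kappa(s,\cdot)\in C^1([0,\infty))$ for every $s$. These two constants will enter only qualitatively. For $\iota\in(0,\frac12]$, put
\[
 \kappa_\iota(s,t)=\kappa(s,\theta_\iota(t)),\qquad\theta_\iota(t)=\frac{t+\iota}{1+\iota t}.
\]
We have $\theta_\iota(1)=1$, $\iota\le\theta_\iota\le\iota^{-1}$, $0\le t\theta_\iota'\le\theta_\iota$ and $t^2|\theta_\iota''|\le2\theta_\iota$. As $p\le2\le q$, the function $\kappa_\iota$ satisfies \eqref{eq:kappa} with $\Lambda+2q$ in place of $\Lambda$. The corresponding integrand $F_\iota$ is regular. As $\iota\downarrow0$, we have $F_\iota\to F$ and $D_\xi F_\iota\to A$, uniformly in $x$ and locally uniformly in $\xi$.

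\subsection{Linear laminates of arbitrary contrast}
The following is a weighted version of a classical argument, cf.\ \cite{CKV,LN}. The point is that the constant does not depend on the weight.

\begin{lemma}\label{lem:laminate}
Let $\kappa_0(x_n)$ be measurable and lie between two positive constants, and let $\A_0(x_n)\simeq\kappa_0(x_n)I$ be symmetric. If $h\in W^{1,2}(Q_r)$ solves $\Div(\A_0Dh)=0$, then
\[
 \int_{Q_{\tau r}}\kappa_0|Dh|^2\dx\le C\tau^{n-1}\int_{Q_r}\kappa_0|Dh|^2\dx\quad\text{for }0<\tau\le\tfrac12 .
\]
\end{lemma}
\begin{proof}
Let $r=1$. Translates of $h$ in $x'$ are solutions, and hence so are all its tangential derivatives. Caccioppoli's inequality gives
\[
 \int\kappa_0|D\partial_kh|^2\eta^2\dx\le C\int\kappa_0|Dh|^2|D\eta|^2\dx\quad\text{for }k<n .
\]
By iteration, $\int_{Q_{1/2}}\kappa_0|(D')^jDh|^2\dx\le C\int_{Q_1}\kappa_0|Dh|^2\dx$ for $j\le n$. Since $\kappa_0$ is constant on each slice $\{x_n=s\}$, Sobolev's embedding on the slices yields
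\[
 \int_{-1/2}^{1/2}\kappa_0(s)\sup_{B'_{1/2}}|Dh(\cdot,s)|^2\ds\le C\int_{Q_1}\kappa_0|Dh|^2\dx .
\]
It remains to note that $|B'_\tau|=C\tau^{n-1}$.
\end{proof}

\section{Properties of local minimizers}\label{sec:properties}
\subsection{Local boundedness}
Let $u$ be a local minimizer and $Q_R\Subset\Omega$ with $R\le1$. The mean of $u(\cdot,s)$ over $B_R'$ is absolutely continuous in $s$, and hence bounded. Poincar\'e's inequality for $\varphi(s,\cdot)$ holds on each slice with a constant independent of $s$. Therefore $\varphi(x_n,|u|)\in L^1(Q_R)$.

By \eqref{eq:power}, the equation $\Div\sigma=0$ can be tested with any compactly supported function of finite energy. We test with $\eta^q(u-k)_+$, where $\eta$ is a cut-off function. Young's inequality gives, for $r<r'\le R$,
\begin{equation}\label{eq:cacc0}
 \int_{Q_r}\varphi(x_n,|D(u-k)_+|)\dx\le\frac{C}{(r'-r)^q}\int_{Q_{r'}}\varphi(x_n,(u-k)_+)\dx .
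\end{equation}
In particular, if $|u|\le U$ in $Q_{r'}$, then
\begin{equation}\label{eq:energy}
 \int_{Q_r}\varphi(x_n,|Du|)\dx\le C(1+U)^q\,|Q_{r'}|\,(r'-r)^{-q}.
\end{equation}

\begin{lemma}\label{lem:bounded}
Every local minimizer is locally bounded.
\end{lemma}
\begin{proof}
In this proof constants may depend on $R$. Put $r_j=\frac R2(1+2^{-j})$, $k_j=k+1-2^{-j}$ and
\[
 Y_j=\int_{Q_{r_j}}\varphi(x_n,(u-k_j)_+)\dx .
\]
Since $Y_0\to0$ as $k\to\infty$, we may assume $Y_j\le Y_0\le1$. Let $v=\eta(u-k_j)_+$, where $\eta$ is a cut-off function between $Q_{r_{j+1}}$ and $Q_{(r_j+r_{j+1})/2}$. By \eqref{eq:cacc0}, we have $\int\varphi(x_n,|Dv|)\dx\le C2^{qj}Y_j$. As $\varphi(s,t)\ge c\min\{t,t^q\}$, it follows that for a.e.\ $s$
\[
 \int v(x',s)\dx'\le\int|Dv|\dx\le C2^{qj}Y_j^{1/q}.
\]
Let $v^\rho$ be the mollification of $v$ in $x'$ at the scale $\rho$. If $Y_j>0$, we choose
\[
 \rho^{n-1}=C_12^{(q+1)j}Y_j^{1/q}
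\]
with $C_1$ so large that $v^\rho\le2^{-j-1}$. Then $(u-k_{j+1})_+\le|v-v^\rho|$ in $Q_{r_{j+1}}$. If $\rho\le1$, Jensen's inequality on each slice gives
\[
 Y_{j+1}\le\int\varphi(x_n,\rho|D'v|)\dx\le C\rho\,2^{qj}Y_j .
\]
If $\rho>1$, the same bound follows from $Y_{j+1}\le Y_j$. Thus $Y_{j+1}\le Cb^jY_j^{1+1/(q(n-1))}$ for some $b>1$. For large $k$ we get $Y_j\to0$, that is, $u\le k+1$ in $Q_{R/2}$. The same applies to $-u$.
\end{proof}

\subsection{Approximation by Lipschitz functions}
\begin{lemma}\label{lem:density}
Let $u\in W^{1,1}(Q_{2R})$ have finite energy and satisfy $|u|\le U$. Then there are Lipschitz functions $v_j$ on $Q_R$ with $|v_j|\le U+1$ such that $v_j\to u$ in $W^{1,1}(Q_R)$ and $\int_{Q_R}F(x,Dv_j)\dx\to\int_{Q_R}F(x,Du)\dx$.
\end{lemma}
\begin{proof}
By \eqref{eq:power}, it suffices to approximate $u$ in $L^1$ in such a way that $\int_{Q_R}\varphi(x_n,|Dv_j-Du|)\dx\to0$. The mollifications $u^\rho$ in $x'$ converge in this sense on almost every slice. By Jensen's inequality and dominated convergence, they do so in $Q_R$.

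Fix $\rho<R$ and let $b(s)$ be the mean of $|\partial_nu(\cdot,s)|$ over $B'_{2R}$. Then $\int\varphi(s,b(s))\ds<\infty$ by Jensen's inequality. Further, $D'u^\rho$ is bounded and $|\partial_nu^\rho|+|D'\partial_nu^\rho|\le C_\rho b(x_n)$. Define
\[
 \omega_T(x)=\int_0^{x_n}\partial_nu^\rho(x',s)\,\chi_{\{b>T\}}(s)\ds .
\]
Then $u^\rho-\omega_T$ has a bounded gradient. As $T\to\infty$, the functions $\omega_T$ and $D'\omega_T$ tend to zero uniformly, and $\int\varphi(x_n,|\partial_n\omega_T|)\dx\to0$. A diagonal sequence has the required properties.
\end{proof}

\subsection{Tangential derivatives for regular integrands}
For a local minimizer $u$ we abbreviate
\[
 \kappa=\kappa(x_n,|Du|),\quad\A=D_\xi A(x,Du),\quad E=\kappa|Du|^2,\quad e=\kappa|DD'u|^2+E .
\]

\begin{lemma}\label{lem:tangential}
Let $F$ be regular and let $u$ be a local minimizer. Then $V$ is continuous and belongs to $W^{1,2}_{\rm loc}$. For $k<n$, the function $w=\partial_ku$ satisfies
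\begin{equation}\label{eq:w}
 \partial_k\sigma=\A Dw+f,\qquad\Div(\A Dw+f)=0,\qquad|f|\le C\kappa|Du| .
\end{equation}
Moreover,
\begin{equation}\label{eq:Dsigma}
 |D\sigma_n|^2\le C\kappa e ,
\end{equation}
and for every compactly supported $\omega\in W^{1,2}\cap L^\infty$,
\begin{equation}\label{eq:cacc}
 \int e\,\omega^2\dx\le C\int\kappa|D'u|^2|D\omega|^2+E\omega^2\dx .
\end{equation}
Finally, if $0<t\le|Du|\le M$ in $Q_r$ with $r\le1$, then
\begin{equation}\label{eq:holder}
 \osc_{Q_\rho}V\le C(\rho/r)^{\alpha}\quad\text{for }\rho\le r/2,
\end{equation}
where $C$ and $\alpha>0$ depend only on the data, $t$ and $M$.
\end{lemma}
\begin{proof}
We subtract the equation for $u$ from the one for its translate $u(\cdot+he_k)$. The usual difference quotient argument, with \eqref{eq:A1} and \eqref{eq:A2}, gives $w\in W^{1,2}_{\rm loc}$ and \eqref{eq:w}. Since $\partial_n\sigma_n=-\sum_{k<n}\partial_k\sigma_k$, we obtain \eqref{eq:Dsigma}.

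The matrix $\A$ is uniformly elliptic. Hence De Giorgi's theorem provides some $\alpha\in(0,1)$, at this stage depending on the bounds for $\kappa$, such that
\[
 \int_{B_\rho}|Dw|^2\dx\le C\Big(\frac\rho r\Big)^{n-2+2\alpha}\int_{B_r}|Dw|^2\dx+C\int_{B_r}|Du|^2\dx .
\]
Suppose that $Du$ lies in the Morrey space $L^{2,\lambda}_{\rm loc}$ with $0\le\lambda<n-2+2\alpha$. Then so does $DD'u$, and so does $DV$ by \eqref{eq:Dsigma}. By Poincar\'e's inequality and Campanato's theorem, $V\in L^{2,\lambda'}_{\rm loc}$ for all $\lambda'<\min\{\lambda+2,n\}$. The same holds for $Du$, because $|Du|\le C|V|$. Starting from $\lambda=0$, we reach some $\lambda>n-2$ in finitely many steps. Then $V$ is H\"older continuous by Morrey's lemma.

Now \eqref{eq:cacc} follows by testing \eqref{eq:w} with $w\omega^2$ and summing over $k$. If $t\le|Du|\le M$, then the ellipticity of $\A$ and the bound for $f$ depend only on the data, $t$ and $M$. In this case \eqref{eq:cacc} and the above argument give \eqref{eq:holder}.
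\end{proof}

\section{A Harnack inequality for the flux}\label{sec:harnack}
Given $\Sigma>0$, we define $\ell(s)>0$ by
\[
 A_n\big((0,s),\ell(s)e_n\big)=\Sigma .
\]
This is the slope of the one-dimensional profile with flux $\Sigma$. By \eqref{eq:power}, up to constant factors it lies between $\Sigma^{1/(q-1)}$ and $\Sigma^{1/(p-1)}$.

\begin{proposition}\label{prop:harnack}
Let $F$ be regular, $N\in\mathbb N$, $\eps\in(0,1]$, $R\le\frac1{10}$, and let $u$ be a local minimizer in $Q_{10R}$. Denote by $\ell_-$ and $\ell_+$ the infimum and the supremum of $\ell$ on $(-10R,10R)$. Assume that
\begin{equation}\label{eq:hyp}
 |\sigma_n|\le\Sigma\ \text{ and }\ |D'u|\le\eps^{\frac1{p-1}}\ell_-\ \text{ in }Q_{10R},\qquad\ell_+\le\eps^{-N}\ell_- .
\end{equation}
Then $z=1-\sigma_n/\Sigma$ satisfies
\[
 \sup_{Q_R}z\le C\Big(\inf_{Q_R}z+\eps^{1/4}+R\Big),
\]
where $C$ depends only on the data and $N$.
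\end{proposition}

The proof consists of five steps, in which constants may depend on $N$. Since $0\le z\le2$, we may assume that $\eps$ and $R$ are small in terms of the data and $N$.

\subsection{Pointwise estimates}
Put
\[
 \kappa_0=\kappa(s,\ell(s)),\qquad\A_0=D_\xi A((0,s),\ell(s)e_n),\qquad\mu=\Sigma\ell,\qquad\mu_\pm=\Sigma\ell_\pm ,
\]
where $s=x_n$. Then $\kappa_0\ell\simeq\Sigma$ and $\kappa_0\ell^2\simeq\mu$. Note that $|D'u|\le\eps\ell_-$, because $p\le2$.

Where $|\partial_nu|\ge\ell$, we have $\Sigma\ge c\kappa|Du|\ge c\Sigma(|Du|/\ell)^{p-1}$. Therefore $|Du|\le C\ell$ everywhere. By \eqref{eq:power}, it follows that
\[
 \kappa|D'u|\le C\kappa_0(|Du|/\ell)^{p-2}|D'u|\le C\Sigma(|D'u|/\ell)^{p-1}.
\]
Hence
\begin{equation}\label{eq:pw1}
 |\sigma'|\le C\kappa|D'u|\le C\eps\Sigma,\qquad\kappa|D'u|^2\le C\eps^2\mu,\qquad E\le C\mu .
\end{equation}
Where $z\le\frac12$, we have $\kappa|Du|\ge c\Sigma$. Thus \eqref{eq:power} and \eqref{eq:Dsigma} give
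\begin{equation}\label{eq:pw2}
 |Du|\simeq\ell,\qquad\kappa\simeq\kappa_0,\qquad\mu|Dz|^2\le Ce\qquad\text{on }\{z\le\tfrac12\}.
\end{equation}
Next, $|\sigma-\Sigma e_n|\le(z+C\eps)\Sigma$ by \eqref{eq:pw1}, and $|A(x,\ell e_n)-\Sigma e_n|\le CR\Sigma$ by \eqref{eq:A2}. So \eqref{eq:mono} yields $|Du-\ell e_n|\le C(z+\eps+R)\ell$. If $\delta\le\frac14$ is small in terms of the data and $\eps,R\le\delta$, we infer from \eqref{eq:A2} that
\begin{equation}\label{eq:pw3}
 |\A-\A_0|\le C\delta\kappa_0\qquad\text{on }\{z\le2\delta\}.
\end{equation}
Finally, the truncation $\hat z=\min\{z,\frac12\}$ satisfies
\begin{equation}\label{eq:trunc}
 |z-\lambda|\le8|\hat z-\lambda|\qquad\text{for }0\le\lambda\le\tfrac14 .
\end{equation}

\subsection{Means over slices}
Fix $y\in Q_R$. In this and the next two steps, balls and cylinders are centered at $y$ and $0<r\le4R$. Choose $0\le\zeta\in C_0^\infty(B_1'(0))$ with integral one and $\zeta\ge c$ on $B'_{3/4}(0)$. Put $\zeta_r(x')=r^{1-n}\zeta((x'-y')/r)$ and
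\[
 m(r,s)=\int z(x',s)\zeta_r(x')\dx',\qquad m(r)=m(r,y_n),\qquad m(0)=z(y).
\]
The function $m$ is continuous on $[0,4R]$. From $\Div\sigma=0$ and \eqref{eq:pw1} we get $|\partial_sm(r,s)|\le C\eps/r$. Thus
\begin{equation}\label{eq:vertical}
 |m(r,s)-m(r)|\le C\eps\qquad\text{for }|s-y_n|\le r .
\end{equation}
We claim that
\begin{equation}\label{eq:onescale}
 m(r)\le\tfrac18\quad\Longrightarrow\quad|m(r')-m(r)|\le C(\sqrt\eps+r)\ \text{ for }\tfrac r2\le r'\le r .
\end{equation}
Let $\eta(x')$ be a cut-off function between $B_r'$ and $B_{2r}'$, and let $\theta(s)$ be one between $\{|s-y_n|<\frac r4\}$ and $\{|s-y_n|<\frac r2\}$. Since $\theta^{2N}\le\eps^{-1}\theta^{2N+2}+\eps^N$ and $\eps^N\mu_+\le\mu_-$, we have
\[
 \int\mu\theta^{2N}\ds\le C\eps^{-1}\int\mu\theta^{2N+2}\ds .
\]
Therefore, \eqref{eq:cacc} with $\omega=\eta\theta^{N+1}$ and \eqref{eq:pw1} give
\[
 \int\theta^{2N+2}\fint_{B_r'}e\dx'\ds\le C(\eps r^{-2}+1)\int\theta^{2N+2}\mu\ds .
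\]
Hence, on a set of positive measure of slices with $|s-y_n|<\frac r2$, we have $r^2\fint_{B'_r}e\dx'\le C(\eps+r^2)\mu(s)$. Fix such a slice on which $z$ is of class $W^{1,2}$, and let $\lambda=\int\hat z\zeta_r\dx'$. Then $\lambda\le m(r,s)\le\frac14$. By \eqref{eq:trunc}, Poincar\'e's inequality and \eqref{eq:pw2},
\[
 \fint_{B'_r}|z(x',s)-\lambda|\dx'\le C(\sqrt\eps+r).
\]
So $|m(r',s)-\lambda|\le C(\sqrt\eps+r)$ for all $r'\in[\frac r2,r]$, and \eqref{eq:onescale} follows from \eqref{eq:vertical}.

\subsection{Decay of the tangential energy}
Let $\E(r)=\int_{Q_r}e\dx$. By \eqref{eq:cacc} and \eqref{eq:pw1},
\begin{equation}\label{eq:crude}
 \E(r)\le C\mu_+r^{n-2}.
\end{equation}
We show that there are $\tau,\delta\in(0,\frac14]$, depending only on the data, such that
\begin{equation}\label{eq:decay}
 m(r)\le\tfrac\delta4\quad\Longrightarrow\quad\E(\tau r)\le\tau^{n-3/2}\E(r)+C\mu_+r^n .
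\end{equation}
The constants $C$ in this step are independent of $\tau$ and $\delta$, and we assume that $\eps$ and $R$ are small compared to $\delta$.

Put $G=\min\{1,(z/\delta-1)_+\}$. By \eqref{eq:vertical}, we have $m(r,s)\le\delta/2$ on every slice of $Q_r$. By Chebyshev's inequality, $G$ therefore vanishes on a fixed portion of every slice. We apply Poincar\'e's inequality slice by slice, which is possible with the weight $\mu$ since it is constant on slices. With \eqref{eq:pw2} we get
\begin{equation}\label{eq:G}
 \int_{Q_r}\mu\big(r^{-2}G^2+|DG|^2\big)\dx\le C\delta^{-2}\E(r).
\end{equation}
Now we use \eqref{eq:cacc} with $\omega=G\eta$, where $\eta$ is a cut-off function between $Q_{r/2}$ and $Q_r$. By \eqref{eq:pw1} and \eqref{eq:G},
\begin{equation}\label{eq:bad}
 \int_{Q_{r/2}}G^2e\dx\le C(\eps/\delta)^2\E(r)+C\mu_+r^n .
\end{equation}

It remains to treat the set where $G<1$. Let $w=\partial_ku$ with $k<n$, and put $\tilde w=(1-G)w$. Since $|w|\le\eps\ell_-$, estimate \eqref{eq:G} yields
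\begin{equation}\label{eq:wDG}
 \int_{Q_r}\kappa_0w^2|DG|^2\dx\le C(\eps/\delta)^2\E(r).
\end{equation}
With \eqref{eq:pw2}, this implies $\int_{Q_r}\kappa_0|D\tilde w|^2\dx\le C\E(r)$. Let $h\in\tilde w+W^{1,2}_0(Q_{r/2})$ solve $\Div(\A_0Dh)=0$, and put $\phi=\tilde w-h$. Then $\int_{Q_{r/2}}\kappa_0|Dh|^2\dx\le C\E(r)$, and $|\phi|\le2\eps\ell_-$ by the maximum principle. Testing \eqref{eq:w} with $(1-G)\phi$, we obtain, with all integrals over $Q_{r/2}$,
\begin{align*}
 \int\A_0D\phi\cdot D\phi\dx&=\int\A_0D\tilde w\cdot D\phi\dx\\
 &=\int(1-G)\big[(\A_0-\A)Dw-f\big]\cdot D\phi\dx-\int w\,\A_0DG\cdot D\phi\dx\\
 &\quad+\int\phi\,(\A Dw+f)\cdot DG\dx .
\end{align*}
By \eqref{eq:pw2}, the last integrand is bounded by
\[
 C\eps\ell\,\sqrt{\kappa_0e}\;\delta^{-1}\sqrt{e/\mu}\le C(\eps/\delta)\,e .
\]
In the other two integrals we use Young's inequality together with \eqref{eq:pw3}, \eqref{eq:wDG} and the bound $|f|\le C\kappa_0\ell$ on $\{G<1\}$. This leads to
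\[
 \int_{Q_{r/2}}\kappa_0|D\phi|^2\dx\le C(\delta^2+\eps/\delta)\E(r)+C\mu_+r^n .
\]
Now note that $(1-G)Dw=Dh+D\phi+wDG$ and $\kappa\simeq\kappa_0$ on $\{G<1\}$. We apply Lemma \ref{lem:laminate} to $h$, sum over $k$ and add \eqref{eq:bad}. The result is
\[
 \E(\tau r)\le C\big(\tau^{n-1}+\delta^2+\eps/\delta\big)\E(r)+C\mu_+r^n .
\]
Choosing first $\tau$, then $\delta$ and then $\eps$ small proves \eqref{eq:decay}.

\subsection{Summation over the scales}
Suppose that $m\le\delta/4$ on an interval $[r_1,r_0]\subset(0,4R]$. We claim that
\begin{equation}\label{eq:allscales}
 |m(r)-m(r_0)|\le C(\eps^{1/4}+R)\quad\text{for }r\in[r_1,r_0].
\end{equation}
Let $r_*=\eps^{2N+4}r_0$. If $r\ge r_*$, then at most $C\log(1/\eps)$ applications of \eqref{eq:onescale} along dyadic radii give
\[
 |m(r)-m(r_0)|\le C\sqrt\eps\log(1/\eps)+Cr_0 ,
\]
which is sufficient.

Now let $r_1\le r\le r_*$. Iterating \eqref{eq:decay} and using \eqref{eq:crude}, we get $r^{2-n}\E(r)\le C\mu_+(r/r_0)^{1/2}$. Hence, by \eqref{eq:pw2},
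\[
 r^2\fint_{Q_r}|D\hat z|^2\dx\le C\eps^{-N}(r/r_0)^{1/2}=C\eps^2(r/r_*)^{1/2}.
\]
Let $\lambda_r$ be the mean of $\hat z$ over $Q_r$ with the weight $\zeta_r$. By \eqref{eq:vertical}, we have $\lambda_r\le\frac14$. So \eqref{eq:trunc} and Poincar\'e's inequality yield
\[
 \fint_{Q_r}|z-\lambda_r|\dx\le C\eps\,(r/r_*)^{1/4}.
\]
Summation over dyadic radii gives $|\lambda_r-\lambda_{r_*}|\le C\eps$. With \eqref{eq:vertical}, the same estimate shows that $|m(r)-\lambda_r|\le C\eps$. Therefore $|m(r)-m(r_*)|\le C\eps$, and \eqref{eq:allscales} follows.

\subsection{Conclusion}
Put $\eps'=\eps^{1/4}+R$, and suppose that $m\le\delta/8$ at some point of $[0,4R]$. Let $I$ be the maximal interval around this point on which $m\le\delta/4$. By \eqref{eq:allscales} and continuity, $\osc_Im\le C\eps'\le\delta/16$. Thus $m<\delta/4$ on $I$, and so $I=[0,4R]$. Indicating the center by a subscript, we have shown that
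\begin{equation}\label{eq:osc}
 \min_{[0,4R]}m_y\le\tfrac\delta8\quad\Longrightarrow\quad\osc_{[0,4R]}m_y\le C\eps' .
\end{equation}
Let $x,y\in Q_R$. Since $z\le2$, we only need to consider small values of $z(x)$. Then \eqref{eq:osc} gives $m_x(4R)\le z(x)+C\eps'$. We have $B'_R(y')\subset B'_{3R}(x')$ and $z\ge0$. By the choice of $\zeta$ and \eqref{eq:vertical}, this implies
\[
 m_y(R)\le Cm_x(4R,y_n)\le C(z(x)+\eps')\le\tfrac\delta8 .
\]
A second application of \eqref{eq:osc} yields $z(y)\le C(z(x)+\eps')$. This proves Proposition \ref{prop:harnack}.\hfill$\square$

\section{The gradient bound for regular integrands}\label{sec:regular}
In this section $F$ is regular, $u$ is a local minimizer with $|u|\le U$, and constants may depend on $U$. We put $\Theta=\max\{|\sigma_n|,|D'u|\}$. By \eqref{eq:power} and \eqref{eq:A1},
\begin{equation}\label{eq:Theta}
 |Du|\le C(1+\Theta)^{1/(p-1)}.
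\end{equation}

\begin{lemma}\label{lem:smallpower}
For every $\gamma>0$ there are $C$ and $\beta_1$, depending also on $\gamma$, with the following property. If $\Theta\le\Sigma$ in $Q_R$, where $R\le1\le\Sigma$, then
\[
 \sup_{Q_{R/2}}|D'u|\le CR^{-\beta_1}\Sigma^\gamma .
\]
\end{lemma}
\begin{proof}
Let $w=\partial_ku$ with $k<n$, let $v=\max\{|w|,1\}$ and $b\ge0$, and let $\eta$ be a cut-off function. We test \eqref{eq:w} with $\operatorname{sign}(w)(v^{b+1}-1)\eta^2$. This function vanishes outside $\{|w|>1\}$, and $v\le|Du|$ on that set. Young's inequality gives
\begin{equation}\label{eq:T1}
 \int\kappa v^b|Dv|^2\eta^2\dx\le C\int Ev^b(\eta^2+|D\eta|^2)\dx
\end{equation}
with $C$ independent of $b$. Next, we test $\Div\sigma=0$ with $uv^{b+2}\eta^2$. With $H=1+E$, we have $\kappa|Du|v\le CH$ and $Hv^{b+2}\le1+CEv^{b+2}$. Therefore
\[
 \int Hv^{b+2}\eta^2\dx\le C_b\int\eta^2+\kappa|Du|v^{b+1}|Dv|\eta^2+Hv^{b+1}\eta|D\eta|\dx .
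\]
By Young's inequality and \eqref{eq:T1}, it follows that
\[
 \int Hv^{b+2}\eta^2\dx\le C_b\int Hv^b(\eta^2+|D\eta|^2)\dx .
\]
Starting from \eqref{eq:energy}, we conclude that
\begin{equation}\label{eq:moments}
 \int_{Q_{3R/4}}v^b\dx\le C_bR^{-q-b}\quad\text{for all even }b .
\end{equation}

Put $K=C\Sigma^{q/(p-1)}$. By \eqref{eq:Theta}, we have $E\le K$ in $Q_R$ and $\kappa\ge K^{-1}$ on $\{|w|>1\}$. Thus \eqref{eq:T1} implies
\[
 \int|D(v^{l/2}\eta)|^2\dx\le CK^2l^2\int v^l(\eta^2+|D\eta|^2)\dx\quad\text{for all }l\ge2 .
\]
Moser's iteration, started at the exponent $b\ge2$, gives
\[
 \sup_{Q_{R/2}}v\le C_b(K/R)^{c(n)/b}\|v\|_{L^b(Q_{3R/4})}.
\]
The claim follows from \eqref{eq:moments} by taking $b$ large.
\end{proof}

\begin{proposition}\label{prop:apriori}
If $u$ is a local minimizer in $Q_{R_o}$, $R_o\le1$, then
\[
 \sup_{Q_r}|Du|\le C(R_o-r)^{-C}\quad\text{for }r<R_o,
\]
where $C$ depends only on the data and $U$.
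\end{proposition}
\begin{proof}
We show that there are $\delta_o\in(0,\frac12)$ and $\beta,C_o\ge1$ such that, for $Q_R(x_o)\subset Q_{R_o}$,
\begin{equation}\label{eq:step}
 \Theta\le\Sigma\text{ in }Q_R(x_o)\ \text{ and }\ \Sigma\ge C_oR^{-\beta}\quad\Longrightarrow\quad\Theta(x_o)\le(1-\delta_o)\Sigma .
\end{equation}
Let $x_o=0$. We apply Lemma \ref{lem:smallpower} with $\gamma=\frac1{4(q-1)}$ and take $\beta=\max\{\beta_1/\gamma,q\}$. Then $|D'u|\le C\Sigma^{2\gamma}$ in $Q_{R/2}$. In particular, $|D'u(0)|\le\Sigma/2$ if $C_o$ is large. So if \eqref{eq:step} fails, we may assume that $\sigma_n(0)>(1-\delta_o)\Sigma$.

Put $\eps=\Sigma^{-\gamma(p-1)}$. We have $c\Sigma^{4\gamma}\le\ell\le C\Sigma^{1/(p-1)}$. Hence, for $C_o$ large, the assumptions \eqref{eq:hyp} hold in $Q_{R/2}$ with some $N=N(p,q)$. For $\varrho\le\frac1{20}$, Proposition \ref{prop:harnack} gives
\[
 z\le C(\delta_o+\eps^{1/4}+\varrho)\quad\text{in }Q_{\varrho R}.
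\]
We fix $\delta_o$ and $\varrho$ small and take $C_o$ large, so that the right-hand side is at most $\frac12$. By \eqref{eq:pw2}, we then have $E\ge c\Sigma\ell\ge c\Sigma$ in $Q_{\varrho R}$. Now \eqref{eq:energy} yields $\Sigma\le C(\varrho R)^{-q}$, which is impossible for large $C_o$. This proves \eqref{eq:step}.

The function $S(r)=\sup_{Q_r}\Theta$ is finite for $r<R_o$ by Lemma \ref{lem:tangential}. For $r<r'<R_o$, we apply \eqref{eq:step} at every $x_o\in Q_r$, with $R=r'-r$ and $\Sigma=\max\{S(r'),C_oR^{-\beta}\}$. This gives
\[
 S(r)\le(1-\delta_o)S(r')+C_o(r'-r)^{-\beta}.
\]
The iteration lemma and \eqref{eq:Theta} finish the proof.
\end{proof}

\section{General integrands (Proof of Theorem \ref{thm:lip})}\label{sec:general}
Let $u$ be a local minimizer for an integrand \eqref{eq:F}, and let $Q_{2R}\Subset\Omega$ with $R\le\frac12$. By Lemma \ref{lem:bounded}, we have $|u|\le U$ in $Q_{2R}$ for some $U$. Take $v_j$ from Lemma \ref{lem:density}. Since $v_j$ is Lipschitz, we can choose $\iota_j\downarrow0$ such that the regular integrands $F_j=F_{\iota_j}$ satisfy
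\[
 \lim_{j\to\infty}\int_{Q_R}F_j(x,Dv_j)\dx=\int_{Q_R}F(x,Du)\dx .
\]
Let $u_j$ minimize $\int_{Q_R}F_j(x,Dv)\dx$ in $v_j+W^{1,2}_0(Q_R)$. Comparison with truncations gives $|u_j|\le U+1$. By Proposition \ref{prop:apriori}, the gradients $Du_j$ are locally bounded in $Q_R$, uniformly in $j$.

Since $F_j\ge c|\xi|^p-C$, a subsequence of $(u_j)$ converges weakly in $W^{1,p}(Q_R)$ to some $\tilde u\in u+W^{1,1}_0(Q_R)$. On compact subsets of $Q_R$, the difference $F_j(x,Du_j)-F(x,Du_j)$ tends to zero uniformly. By lower semicontinuity on such subsets and an exhaustion,
\[
 \int_{Q_R}F(x,D\tilde u)\dx\le\liminf_{j\to\infty}\int_{Q_R}F_j(x,Du_j)\dx\le\int_{Q_R}F(x,Du)\dx .
\]
The minimality of $u$ and strict convexity force $\tilde u=u$. Consequently,
\begin{equation}\label{eq:lipfinal}
 \|Du\|_{L^\infty(Q_{R/2})}\le C(n,p,q,\Lambda,R,U).
\end{equation}
In view of Section \ref{sec:flat}, this proves Theorem \ref{thm:lip}.\hfill$\square$

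\section{Continuity of the flux (Proof of Theorem \ref{thm:cont})}\label{sec:cont}
We begin with a variant of the alternative in \cite{DiB}.

\begin{lemma}\label{lem:alternative}
Let $F$ be regular and let $u$ be a local minimizer with $|Du|\le M$ in $Q_{R_o}$, $R_o\le1$. For every $t>0$ there is a radius $r>0$, depending only on the data, $M$, $R_o$ and $t$, such that
\[
 |Du|\ge t/2\ \text{ in }Q_r\qquad\text{or}\qquad|D'u|\le2nt\ \text{ in }Q_r .
\]
\end{lemma}
\begin{proof}
Here constants may depend on $t$ and $M$. Let $w=\pm\partial_ku$ with $k<n$, and let $2\rho\le R_o$. The fields $\sigma$ and $f$ are bounded, and $\kappa\simeq1$ on $\{w\ge t/2\}$.

For $t/2\le l'<l\le t$, put $\Psi=\min\{(l-w)_+,l-l'\}$. We test \eqref{eq:w} with $\Psi\eta^2$, where $\eta$ is a smooth cut-off function, and integrate by parts in the term containing $D\eta$. This gives
\[
 \Big|\int\eta^2(\A Dw+f)\cdot D\Psi\dx\Big|=\Big|\int\sigma\cdot\partial_k(\Psi D\eta^2)\dx\Big| .
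\]
Since $D\Psi=-\chi_{\{l'<w<l\}}Dw$, it follows that
\[
 \int|D\Psi|^2\eta^2\dx\le C\int_{\{w<l\}}\eta^2+|D\eta|^2+|D^2\eta|\dx .
\]
Let $Z_i=\rho^{-n}|\{w<\frac t2(1+2^{-i})\}\cap Q_{\frac\rho2(1+2^{-i})}|$. Sobolev's inequality in $W^{1,1}_0$, applied to $\Psi\eta$, yields $Z_{i+1}\le C4^iZ_i^{1+1/n}$. Hence there is $\nu_o>0$ such that
\begin{equation}\label{eq:alt1}
 |\{w<t\}\cap Q_\rho|\le\nu_o|Q_\rho|\quad\Longrightarrow\quad w\ge t/2\ \text{ in }Q_{\rho/2}.
\end{equation}

For $l\ge t$, testing \eqref{eq:w} with $(w-l)_+\eta^2$ gives
\[
 \int|D(w-l)_+|^2\eta^2\dx\le C\int(w-l)_+^2|D\eta|^2\dx+C\int_{\{w>l\}}\eta^2\dx .
\]
Thus $\max\{w,t\}$ lies in the De Giorgi class of subsolutions. If the hypothesis in \eqref{eq:alt1} fails, then De Giorgi's oscillation lemma \cite[Chapter 7]{Giusti} provides $\theta<1$ with
\[
 \sup_{Q_{\rho/2}}(w-t)_+\le\theta\sup_{Q_{2\rho}}(w-t)_++C\rho .
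\]
We use these two statements for $\rho_i=4^{-i}\rho_0$, $0\le i<I$. Either $w\ge t/2$ in $Q_{2\rho_I}$, or $(w-t)_+\le\theta^IM+C\rho_0$ there. The last quantity is at most $t$ if $\rho_0$ is small and $I$ is large. Applying this to all functions $\pm\partial_ku$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop:modulus}
In the situation of Lemma \ref{lem:alternative}, for every $\vartheta>0$ there is $\rho>0$, depending only on the data, $M$, $R_o$ and $\vartheta$, such that $\osc_{Q_\rho}V\le2\vartheta$.
\end{proposition}
\begin{proof}
We apply Lemma \ref{lem:alternative} with a small $t$ to be chosen, and we may decrease the resulting radius $r$. In the first case the claim follows from \eqref{eq:holder}. In the second case $\osc_{Q_r}D'u\le4nt$, and it remains to treat $\sigma_n$.

We have $|\sigma_n|\le M'$, where $M'$ depends only on the data and $M$. Put $S_i=\sup_{Q_{10^{-i}r}}|\sigma_n|$. Given $\delta_o\in(0,1)$, choose $I$ with $(1-\delta_o)^IM'\le\vartheta/2$. If $S_I\le\vartheta/2$, we are done. Otherwise there is $i<I$ with $S_{i+1}\ge(1-\delta_o)S_i$, and $\Sigma=S_i$ lies in $[\vartheta/2,M']$. Then $\ell$ lies between positive constants depending only on the data, $\vartheta$ and $M$.

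Consequently, \eqref{eq:hyp} holds with $N=1$ and $R=10^{-i-1}r$, provided that $\eps$ is small and $t$ is small in terms of $\eps$. After replacing $u$ by $-u$ if necessary, we have $\inf_{Q_R}z\le\delta_o$. Proposition \ref{prop:harnack} gives
\[
 \osc_{Q_R}\sigma_n\le CM'(\delta_o+\eps^{1/4}+r).
\]
We conclude by choosing $\delta_o$, $\eps$, $t$ and $r$ small, in this order.
\end{proof}

We return to the minimizers $u_j$ from Section \ref{sec:general} and put $V_j=(D'u_j,\partial_{\xi_n}F_j(x,Du_j))$. By Propositions \ref{prop:apriori} and \ref{prop:modulus}, these maps are locally equibounded and equicontinuous in $Q_R$. A subsequence converges locally uniformly to a continuous map $(D'u,\Sigma_\infty)$.

For fixed $x$, every cluster value $\xi_n$ of the bounded sequence $\partial_nu_j(x)$ satisfies $A_n(x,D'u(x),\xi_n)=\Sigma_\infty(x)$. This determines $\xi_n$. Hence $Du_j\to Du$ almost everywhere and $\Sigma_\infty=\sigma_n$. Thus $V$ is continuous, which proves Theorem \ref{thm:cont}. The proof also shows that the modulus of continuity of $V$ in $Q_{R/2}$ depends only on the data, $R$ and $U$.\hfill$\square$

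\section{Power-law composites (Proof of Theorem \ref{thm:composite})}\label{sec:composite}
In this section $p\in(1,\infty)$ is the common exponent of all phases. For $\bar a\colon\R\to[\Lambda^{-1},\Lambda]$ we write $V[v]=(D'v,\bar a(x_n)|Dv|^{p-2}\partial_nv)$. Scale invariance improves Theorem \ref{thm:cont} to a H\"older estimate.

\begin{lemma}\label{lem:holder}
Let $v\in W^{1,p}(B_r)$ solve $\Div(\bar a(x_n)|Dv|^{p-2}Dv)=0$, and let $M^p=\fint_{B_r}|Dv|^p\dx$. There are $C$ and $\alpha>0$, depending only on $n,p,\Lambda$, such that for $\rho\le r/2$
\[
 \sup_{B_{r/2}}|Dv|\le CM,\qquad\osc_{B_\rho}V[v]\le C(\rho/r)^\alpha(M+M^{p-1}).
\]
\end{lemma}
\begin{proof}
This class of equations is invariant under translations, dilations and affine changes of $v$. The standard supremum estimate for $p$-growth and Poincar\'e's inequality give $\osc_{B_{3r/4}}v\le CMr$. Thus the first bound follows from \eqref{eq:lipfinal}.

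For the second bound, we may assume after scaling that $|Dv|\le1$ in $Q_2$. We have
\[
 |Dv|\simeq|D'v|+|V_n[v]|^{1/(p-1)},
\]
and by Section \ref{sec:cont} the right-hand side has a uniform modulus of continuity in $Q_{1/4}$. Hence there are $\theta\in(0,\frac18)$ and $c_o>0$ such that
\[
 |Dv|\le\tfrac12\ \text{ in }Q_{2\theta}\qquad\text{or}\qquad|Dv|\ge c_o\ \text{ in }Q_{2\theta}.
\]
In the second case we may modify $t^{p-2}$ outside $[c_o,1]$ so as to obtain a regular integrand, and \eqref{eq:holder} applies. In the first case we rescale and repeat the argument.

Let $i_o\le\infty$ be the first step at which the second case occurs. Then $|Dv|\le2^{-i}$ in $Q_{2\theta^i}$ for $i\le i_o$. If $i_o<\infty$, then for some $\alpha_o>0$ and all $\rho\le\theta^{i_o+1}$,
\[
 \osc_{Q_\rho}V[v]\le C\big(2^{-i_o}+2^{-i_o(p-1)}\big)(\rho/\theta^{i_o})^{\alpha_o}.
\]
Together these estimates give $\osc_{Q_\rho}V[v]\le C\rho^\alpha$.
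\end{proof}

Now let $u$ be as in Theorem \ref{thm:composite}, normalized by $\|Du\|_{L^p(B_2)}=1$. Fix a Lebesgue point $x_o\in B_1$ of $Du$. We center all balls at $x_o$, rotate the coordinates so that $\nu=e_n$, and put $\Phi(r)=(\fint_{B_r}|Du|^p\dx)^{1/p}$. Below, $\gamma_1,\dots,\gamma_4$ are positive exponents depending only on $n,p,\Lambda,\gamma$.

For $r\le\frac14$, let $v\in u+W^{1,p}_0(B_r)$ solve the equation with the coefficient $\bar a(x_n)$. Then $\fint_{B_r}|Dv|^p\dx\le C\Phi(r)^p$. We test both equations with $u-v$. By Meyers' estimate for $u$, H\"older's inequality and \eqref{eq:LV},
\begin{align*}
 \fint_{B_r}(|Du|+|Dv|)^{p-2}|Du-Dv|^2\dx
 &\le C\Phi(r)\Big(\fint_{B_r}|a-\bar a|^{p'}|Du|^p\dx\Big)^{1/p'}\\
 &\le Cr^{\gamma_1}\Phi(2r)^p .
\end{align*}
With another application of H\"older's inequality if $p<2$, this gives
\begin{equation}\label{eq:comparison}
 \Big(\fint_{B_r}|Du-Dv|^p\dx\Big)^{1/p}\le Cr^{\gamma_2}\Phi(2r).
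\end{equation}
By Lemma \ref{lem:holder}, we obtain $\Phi(\tau r)\le C(1+\tau^{-n/p}r^{\gamma_2})\Phi(2r)$ for $\tau\le\frac12$. Given $\eps>0$, we fix $\tau$ small and iterate this inequality at small radii. It follows that $\Phi(r)\le C_\eps r^{-\eps}$.

Next, \eqref{eq:comparison} and Lemma \ref{lem:holder} imply for $\rho\le r/2$ that
\[
 \fint_{B_\rho}\big|V[u]-(V[u])_{B_\rho}\big|\dx\le C\Big[\Big(\frac r\rho\Big)^nr^{\gamma_3}+\Big(\frac\rho r\Big)^\alpha\Big]\big(\Phi(2r)+\Phi(2r)^{p-1}\big).
\]
We choose $\rho=r^{1+\gamma_3/(2n)}$ and then $\eps$ small. For all small $\rho$, the right-hand side is then at most $C\rho^{\gamma_4}$. Summing over dyadic radii, we find that $\fint_{B_\rho}|V[u]|\dx\le C$ for all small $\rho$. Since $|Du|^{\min\{1,p-1\}}\le C(1+|V[u]|)$, letting $\rho\downarrow0$ yields $|Du(x_o)|\le C$. This proves Theorem \ref{thm:composite}.\hfill$\square$

\begin{thebibliography}{99}
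\bibitem{AF} E.~Acerbi and N.~Fusco. A transmission problem in the calculus of variations. \emph{Calc. Var. Partial Differential Equations} 2 (1994).
\bibitem{BDS} A.~Kh.~Balci, L.~Diening and M.~Surnachev. New examples on Lavrentiev gap using fractals. \emph{Calc. Var. Partial Differential Equations} 59 (2020).
\bibitem{BCM} P.~Baroni, M.~Colombo and G.~Mingione. Regularity for general functionals with double phase. \emph{Calc. Var. Partial Differential Equations} 57 (2018).
\bibitem{BFZ} M.~Bildhauer, M.~Fuchs and X.~Zhong. A regularity theory for scalar local minimizers of splitting-type variational integrals. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 6 (2007).
\bibitem{BDMS} V.~B\"ogelein, F.~Duzaar, P.~Marcellini and S.~Signoriello. Parabolic equations and the bounded slope condition. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017).
\bibitem{BK} S.-S.~Byun and Y.~Kim. Elliptic equations with measurable nonlinearities in nonsmooth domains. \emph{Adv. Math.} 288 (2016).
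\bibitem{BL} S.-S.~Byun and H.-S.~Lee. Optimal regularity for elliptic equations with measurable nonlinearities under nonstandard growth. \emph{Int. Math. Res. Not. IMRN} (2024).
\bibitem{CKV} M.~Chipot, D.~Kinderlehrer and G.~Vergara-Caffarelli. Smoothness of linear laminates. \emph{Arch. Rational Mech. Anal.} 96 (1986).
\bibitem{Choe} H.~J.~Choe. Interior behaviour of minimizers for certain functionals with nonstandard growth. \emph{Nonlinear Anal.} 19 (1992).
\bibitem{CM} A.~Coscia and G.~Mingione. H\"older continuity of the gradient of $p(x)$-harmonic mappings. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 328 (1999).
\bibitem{DiB} E.~DiBenedetto. $C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations. \emph{Nonlinear Anal.} 7 (1983).
\bibitem{Dong} H.~Dong. Gradient estimates for parabolic and elliptic systems from linear laminates. \emph{Arch. Ration. Mech. Anal.} 205 (2012).
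\bibitem{EMMP} M.~Eleuteri, P.~Marcellini, E.~Mascolo and A.~Passarelli di Napoli. On the interplay between $(p,q)$-growth and $x$-dependence of the energy integrand: a limit case. arXiv:2602.12033.
\bibitem{ELM} L.~Esposito, F.~Leonetti and G.~Mingione. Sharp regularity for functionals with $(p,q)$ growth. \emph{J. Differential Equations} 204 (2004).
\bibitem{Giusti} E.~Giusti. \emph{Direct Methods in the Calculus of Variations}. World Scientific, 2003.
\bibitem{HO} P.~H\"ast\"o and J.~Ok. Maximal regularity for local minimizers of non-autonomous functionals. \emph{J. Eur. Math. Soc.} 24 (2022).
\bibitem{Kim} Y.~Kim. Gradient estimates for elliptic equations with measurable nonlinearities. \emph{J. Math. Pures Appl.} 114 (2018).
\bibitem{LN} Y.~Y.~Li and L.~Nirenberg. Estimates for elliptic systems from composite material. \emph{Comm. Pure Appl. Math.} 56 (2003).
\bibitem{LV} Y.~Y.~Li and M.~Vogelius. Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients. \emph{Arch. Ration. Mech. Anal.} 153 (2000).
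\bibitem{Manfredi} J.~J.~Manfredi. Regularity for minima of functionals with $p$-growth. \emph{J. Differential Equations} 76 (1988).
\bibitem{SS} L.~Sch\"atzler and J.~Siltakoski. The bounded slope condition for parabolic equations with time-dependent integrands. arXiv preprint, September 2022.
\bibitem{Zhikov} V.~V.~Zhikov. On Lavrentiev's phenomenon. \emph{Russian J. Math. Phys.} 3 (1995).
\end{thebibliography}
\end{document}
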